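\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{Shotgun assembly of unpredictable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{qu*}{Question}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\bP}{\mathbb{P}}
\DeclareMathOperator{\Bin}{Bin}
\let\eps\varepsilon

\begin{document}
\maketitle

\begin{abstract}
\noindent
Shotgun assembly asks whether a graph is determined by its unlabelled balls of radius $r$. We study this question without assuming that the edges are independent or equally likely. Call a random graph $p$-unpredictable if its pairs are decided one at a time, each with conditional probability in $[p,1-p]$. We find how large $p$ must be for every such graph to be reconstructible with high probability when $r\le2$. For $r=1$ the threshold has order $\sqrt{\log n/n}$. This extends a theorem of Huang and Tikhomirov from $\mathcal G(n,p)$ to the whole class, and closes its polylogarithmic gap. For $r=2$ the threshold is $n^{-2/3+o(1)}$, polynomially larger than the threshold $n^{-3/4+o(1)}$ of $\mathcal G(n,p)$. For every fixed $r$, we show that $p\ge n^{-r/(r+1)+o(1)}$ suffices.
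\end{abstract}

\section{Introduction}

How random must a graph be before its local structure determines it? Motivated by DNA sequencing and by the mapping of neural networks, Mossel and Ross \cite{MR} proposed the \emph{shotgun assembly problem}, in which a graph is to be recovered from the unlabelled balls around its vertices. For the Erd\H os--R\'enyi graph $\mathcal G(n,p)$ the problem is now well understood \cite{MR,GM,HT,DJM,JKRS,Chen}. The proofs at radius 1 and 2 depend on the fine structure of that model, including its degrees, codegrees and short cycles.

This paper concerns random graphs that need have none of this structure. We first fix terminology. Write $N_r^{(G)}(v)$ for the subgraph of $G$ induced by the vertices within distance $r$ of $v$, rooted at $v$ and otherwise unlabelled. The graph $G$ is \emph{$r$-reconstructible} if the multiset of these $r$-neighbourhoods determines $G$ up to isomorphism among all graphs. An event holds \emph{with high probability} if its probability is $1-o(1)$ as $n\to\infty$.

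Let $0<p\le1/2$. A random graph on $[n]$ is \emph{$p$-unpredictable} if it can be generated as follows. A possibly randomised strategy repeatedly selects an undecided pair of vertices and a number in $[p,1-p]$, and the pair becomes an edge with that probability. Both choices may depend on all earlier outcomes. This is the semi-random source of Santha and Vazirani \cite{SV}, with the extra freedom to choose the order of the bits. Examples include:
\begin{itemize}
\item graphs with independent edges whose probabilities lie in $[p,1-p]$, such as the perturbation $G_0\mathbin\triangle\mathcal G(n,p)$ of an arbitrary graph $G_0$;
\item mixtures of these, such as block models and graphon models;
\item any model in which each pair has conditional probability in $[p,1-p]$ given all the other pairs.
\end{itemize}
The class grows as $p$ decreases. We ask how large $p$ must be for \emph{every} member to be $r$-reconstructible with high probability, and we answer this for $r=1$ and $r=2$.

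\bigskip\noindent{\em Radius 1:}
Gaudio and Mossel \cite{GM} placed the threshold for $\mathcal G(n,p)$ between $n^{-1/2-o(1)}$ and $n^{-1/3+o(1)}$. Huang and Tikhomirov \cite{HT} then proved that $\mathcal G(n,p)$ is 1-reconstructible with high probability when $n^{-1/2}\log^Cn\le p\le c$, for suitable constants $C$ and $c$. Our first result shows that unpredictability alone is enough, and gives the correct power of the logarithm.

\begin{theorem}\label{thm:1}
There is a constant $C$ such that, if $p\ge C\sqrt{\log n/n}$, then every $p$-unpredictable graph is $1$-reconstructible with high probability.
\end{theorem}

This is optimal apart from the value of $C$. Indeed, Johnston, Kronenberg, Roberts and Scott \cite{JKRS} showed that with high probability $\mathcal G(n,p)$ is not 1-reconstructible when $p=\omega(n^{-3/2})$ and $p\le\sqrt{\log n/(25n)}$.

\bigskip\noindent{\em Radius 2:}
It was shown in \cite{JKRS} that $\mathcal G(n,p)$ is 2-reconstructible with high probability for $p\ge n^{-2/3-\delta}$, where $\delta>0$ is a small constant, and that reconstruction fails at $p=n^{-3/4}$. Chen \cite{Chen} recently proved that $p\ge n^{-3/4}\log^3n$ suffices. In view of Theorem~\ref{thm:1}, one might expect the exponent $3/4$ to hold for all unpredictable graphs. It does not.

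\begin{theorem}\label{thm:2}
There is a constant $C$ such that the following hold for every fixed $\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item If $p\ge Cn^{-2/3}\log^{1/3}n$, then every $p$-unpredictable graph is $2$-reconstructible with high probability.
\item If $p\le n^{-2/3-\eps}$, then there is a $p$-unpredictable graph that with high probability is not $2$-reconstructible.
\end{enumerate}
\end{theorem}

\bigskip\noindent{\em Arbitrary radius:}
For $r\ge3$, polylogarithmic average degree is enough to make $\mathcal G(n,p)$ reconstructible \cite{MR,JKRS}. For unpredictable graphs, $np$ must be a power of $n$ at every fixed radius. On the positive side we prove more than reconstructibility: no other graph of the same order even contains all the balls.

\begin{theorem}\label{thm:r}
For every fixed $r\ge1$ there is a constant $C=C(r)$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
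\item Let $p\ge Cn^{-r/(r+1)}\log^{1/(r+1)}n$ and let $G$ be $p$-unpredictable. With high probability, every $n$-vertex graph that contains an induced copy of each $N_r^{(G)}(v)$ is isomorphic to $G$.
\item If $p\le n^{-1+1/(2r)}/\log n$, then there is a $p$-unpredictable graph that with high probability is not $r$-reconstructible.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:1} and Theorem~\ref{thm:2}(i) follow from Theorem~\ref{thm:r}(i). For $r\ge3$ our two exponents do not meet. Also, the construction for Theorem~\ref{thm:2}(ii) adapts both the probabilities and the order of the pairs, so it says nothing about independent edges.

\begin{qu*}
What is the threshold exponent for unpredictable graphs when $r\ge3$? Is $G_0\mathbin\triangle\mathcal G(n,p)$ $2$-reconstructible with high probability, for every $G_0$, when $n^{-3/4+\eps}\le p\le1/2$?
\end{qu*}

Random perturbations of arbitrary inputs have been widely studied since the work of Spielman and Teng \cite{ST} and of Bohman, Frieze and Martin \cite{BFM}. Closest to our subject, Gaudio, R\'acz and Sridhar \cite{GRS} showed that perturbations of locally sparse graphs have distinct 3-neighbourhoods, and so are 4-reconstructible. Anastos, Kwan and Moore \cite{AKM} studied canonical labelling for perturbations of arbitrary graphs. Those results concern independent noise and the problem of telling vertices apart.

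\bigskip
Section~\ref{sec:discussion} explains the ideas and collects some tools. In Section~\ref{sec:rec} we deduce Theorem~\ref{thm:r}(i) from two lemmas on set families, whose proofs are deferred to Section~\ref{sec:families}. The constructions for Theorem~\ref{thm:r}(ii) and Theorem~\ref{thm:2}(ii) are in Section~\ref{sec:non}.

\section{Discussion and definitions}\label{sec:discussion}

An unpredictable graph $G$ contains a sparse binomial random graph, so each of its balls contains a random set of vertices. Suppose that the subgraphs induced by these sets all embed in a graph $H$. If two different pairs of $G$ are sent to the same pair of $H$, then they are both edges or both non-edges of $G$. Each such equality fails with probability $\Omega(p)$, whatever the strategy does. We compare the number of equalities with the cost of describing the embeddings.

The idea of following pairs and making this comparison is due to Huang and Tikhomirov \cite{HT}. They use it to show that the embeddings nearly agree, and then remove the remaining errors using the structure of $\mathcal G(n,p)$. Our new ingredient is a deterministic inequality, Lemma~\ref{lem:tied}, that holds at every scale: the number of equalities is at least proportional to the distance of the embeddings from a single permutation. One union bound then gives exact agreement. The inequality is in the spirit of agreement testing (see \cite{DFH}). Its source is that $H$ has no more pairs than $G$, so a pair with two images leaves too little room for the others.

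For non-reconstructibility we exchange the ends of two edges, as in \cite{JKRS}. At radius 2 and above density $n^{-3/4}$, these edges lie in many 5-cycles, and the strategy cannot prevent this. It hides the exchange by adding copies of vertices until every ball that sees the change has a compensating symmetry. The copies receive random edges of their own, so some repairs spoil others. Below $n^{-2/3}$, damage arrives more slowly than it can be repaired.

We write $\Gamma(v)$ for the set of neighbours of $v$. Logarithms are natural and $n$ is always large. We generate an unpredictable graph from independent uniform variables $\omega_e\in[0,1]$, one for each pair: the pair $e$ is an edge exactly when $\omega_e$ is less than the probability selected for it. The private randomness of the strategy is independent of these variables. By conditioning on it, we may take the strategy to be deterministic.

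\begin{remark}
The proof of Theorem~\ref{thm:r}(i) uses only $n^{2/(r+1)+o(1)}$ of the balls and ignores their roots. It does not give an efficient algorithm, and we have not optimised the constants.
\end{remark}

\subsection{Useful facts}

We use the following standard form of Chernoff's inequality.

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent random variables in $[0,1]$, and let $\delta>0$. If $\E X\le\mu$, then $\bP(X\ge(1+\delta)\mu)\le e^{-\delta^2\mu/(2+\delta)}$. If $\E X\ge\mu$, then $\bP(X\le(1-\delta)\mu)\le e^{-\delta^2\mu/2}$.
\end{lemma}

We also need a slightly weakened form of the K\H ov\'ari--S\'os--Tur\'an theorem.

\begin{theorem}[\cite{KST}]\label{thm:kst}
A graph on $k$ vertices with no copy of $K_{j,j}$ has at most $k^{2-1/j}+jk$ edges.
\end{theorem}

The next lemma will show that exchanging two edges changes the isomorphism class.

\begin{lemma}\label{lem:asym}
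Let $G$ be $p$-unpredictable, where $np\ge\log^2n$. With high probability, no graph on $[n]$ that differs from $G$ in between one and four pairs is isomorphic to $G$.
\end{lemma}

\begin{proof}
A permutation $\pi$ that moves $k\ge2$ vertices moves at least $k(n-2)/2$ pairs. Splitting up its orbits, we find at least $kn/7$ disjoint two-element sets $\{e,\pi(e)\}$. When the second member of such a set is decided, it differs from the first with conditional probability at least $p$. Hence the number of pairs on which $G$ and $\pi(G)$ differ stochastically dominates $\Bin(\lceil kn/7\rceil,p)$, and is at most four with probability $e^{-\Omega(knp)}$. There are at most $n^k$ choices of $\pi$, and we sum over $k$.
\end{proof}

\section{Reconstruction from $r$-neighbourhoods}\label{sec:rec}

Here we state two lemmas about set families and use them to prove Theorem~\ref{thm:r}(i). Fix $L=1000$ and $\gamma=10^{-5}L^{-2}$. Let $Q=Q(n)$ satisfy
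\begin{equation}\label{eq:Q}
nQ^2\ge40\log n\qquad\text{and}\qquad Q\le n^{-c}
\end{equation}
for some constant $c>0$, and put
\[
s=nQ,\qquad t=\lceil L/Q^2\rceil,\qquad D=tQ.
\]
Note that $Ln\le sD\le1.01Ln$.

Let $(S_v)_{v\in U}$ be a family of $t$ subsets of $[n]$. An \emph{incidence} is a pair $(v,a)$ with $a\in S_v$. For distinct vertices $a,b$, let $\mu(ab)$ be the number of sets containing both, and call $ab$ \emph{covered} if $\mu(ab)\ge1$. The family is \emph{well spread} if it has the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item We have $|S_v|\le2s$ and $|S_v\cap S_w|\ge sQ/2$ for all distinct $v,w\in U$. Every vertex lies in between $0.99D$ and $1.01D$ of the sets.
\item For every vertex $x$, at most $\gamma n$ vertices form an uncovered pair with $x$, and at most $\gamma s$ of them lie in any given $S_v$.
\item Every set $M$ of at most $2s$ vertices contains at most $\gamma s|M|$ uncovered pairs.
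\item For every incidence $(v,a)$, the sum of $\mu(ab)$ over those $b\in S_v\setminus\{a\}$ with $\mu(ab)>2L$ is at most $s$.
\end{enumerate}

\begin{lemma}\label{lem:spread}
Let $U\subseteq[n]$ have size $t$. For each $v\in U$ and $a\in[n]\setminus\{v\}$, put $a$ in $S_v$ independently with probability $Q$. Then $(S_v)_{v\in U}$ is well spread with probability $1-o(1/n)$.
\end{lemma}

A \emph{placement} of the family is a collection $g=(g_v)_{v\in U}$ of injections $g_v:S_v\to[n]$. An incidence $(v,a)$ is \emph{moved} if $g_v(a)\ne a$. The placement is \emph{reduced} if there is no permutation $\sigma$ of $[n]$ for which $(\sigma\circ g_v)_{v\in U}$ has fewer moved incidences.

The \emph{images} of a covered pair $ab$ are the unordered pairs $g_v(a)g_v(b)$ with $a,b\in S_v$. A covered pair is \emph{tied} if it shares an image with another covered pair. It is \emph{affected} if, for some $v$ with $a,b\in S_v$, at least one of $(v,a)$ and $(v,b)$ is moved.

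\begin{lemma}\label{lem:tied}
If a reduced placement of a well-spread family has $m$ moved incidences, then at least $\gamma sm$ pairs are both tied and affected.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:r}(i)]
Let $K=K(r)$ be a large constant and set
\[
q=\left(\frac{K\log n}{n^r}\right)^{1/(r+1)},\qquad
\ell=\lfloor nq/4\rfloor^{r-1},\qquad Q=1-(1-q)^\ell.
\]
Then $Q=(1+o(1))q\ell=n^{-1/(r+1)+o(1)}$ and $sq=(1+o(1))4^{1-r}K\log n$. We choose $K$ so that
\begin{equation}\label{eq:sq}
sq\ge(20/\gamma)\log n,
\end{equation}
and $C$ so that $p\ge3q$. Since $Q\ge q$, condition \eqref{eq:Q} holds.

\medskip\noindent\emph{Random sets inside the balls.}
Take a random digraph on $[n]$ in which each arc, loops included, is present independently with probability $q$. Its underlying simple graph $R$ has independent edges of probability $\rho=2q-q^2$. Couple it with $G$ so that $e\in R$ exactly when $\omega_e<\rho$. Then $R\subseteq G$.

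Let $k=\lceil4\log n/Q^2\rceil$. From the vertices $1,\dots,k$, greedily grow disjoint out-directed trees of depth $r-1$ in which every non-leaf has $\lfloor nq/4\rfloor$ children. (For $r=1$, each tree is a single leaf.) By \eqref{eq:sq}, the trees need at most $2k\ell\le n/2$ vertices. So each vertex that we expand has at least $n/2$ unused vertices available, and has too few out-neighbours among them with probability at most $e^{-nq/16}$. Thus the construction succeeds with high probability. It exposes no arc leaving a leaf.

For $v\in[k]$, let $S_v$ consist of the vertices other than $v$ that receive an arc from a leaf of the tree of $v$. These vertices lie within distance $r$ of $v$ in $G$. Given the trees, the events $a\in S_v$ with $a\ne v$ are independent and have probability $Q$. Call a set of $t$ consecutive elements of $[k]$ a \emph{window}. With high probability the following hold.
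\begin{enumerate}[label=(\alph*)]
\item For every window $U$, the family $(S_v)_{v\in U}$ is well spread.
\item Every pair of vertices lies in some $S_v$ with $v\in[k]$.
\item For every $v\in[k]$, the graph $R[S_v]$ has maximum degree at most $\gamma s/2$.
\end{enumerate}
Indeed, (a) follows from Lemma~\ref{lem:spread}, and (b) fails with probability at most $n^2(1-Q^2)^{k-2}=o(1)$. For $r\ge2$, property (c) holds because with high probability $R$ has maximum degree at most $4nq=o(s)$. For $r=1$, the arcs inside $S_v$ are independent of $S_v$, since $v\notin S_v$. Given $|S_v|\le2s$, each degree in $R[S_v]$ is then binomial with mean $O(\log n)$, and Lemma~\ref{lem:chernoff} gives (c).

From now on we condition on a digraph with these properties. The variables $\omega_e$ with $e\notin R$ are still independent, and are uniform on $[\rho,1]$. As $p\ge3q$, whenever the strategy decides a pair outside $R$, each outcome has conditional probability at least $q$.

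\medskip\noindent\emph{The union bound.}
Fix a window $U$. Say that $G$ \emph{respects} a placement of $(S_v)_{v\in U}$ if any two covered pairs with a common image are both edges or both non-edges of $G$.

Consider a fixed reduced placement with $m\ge1$ moved incidences. By (c), at most $\gamma sm/2$ affected pairs belong to $R$. Lemma~\ref{lem:tied} therefore gives at least $\gamma sm/2$ tied pairs outside $R$. Sharing an image generates an equivalence relation on the tied pairs, and its classes have size at least two. Call a tied pair outside $R$ \emph{constrained} if its class contains an edge of $R$ or a pair decided earlier. Whatever order the strategy uses, at least $\gamma sm/4$ pairs are constrained. For $G$ to respect the placement, each of them must take a value that is known before it is decided. By \eqref{eq:sq}, this has probability at most
\[
(1-q)^{\gamma sm/4}\le n^{-5m}.
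\]
A placement is specified by its moved incidences and their images, so there are at most $n^{3m}$ placements with this value of $m$. Summing over $m\ge1$ and over the at most $n$ windows, we find that with high probability $G$ respects no reduced placement with a moved incidence.

\medskip\noindent\emph{The isomorphism.}
Assume this event, and let $H$ be a graph on $[n]$ containing an induced copy of each $r$-neighbourhood of $G$. For each $v\in[k]$ we obtain an induced embedding $g_v$ of $G[S_v]$ in $H$. For any window $U$, the placement $(g_v)_{v\in U}$ is respected by $G$. It remains so when we compose it with a permutation to make it reduced, and it then has no moved incidence. Hence there is a permutation $\pi_U$ that agrees with $g_v$ on $S_v$ for all $v\in U$.

By (S1), every vertex lies in a set common to any two consecutive windows. So all the $\pi_U$ are equal to one permutation $\pi$. By (b), $\pi$ is an isomorphism from $G$ to $H$.
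\end{proof}

\section{Non-reconstructibility}\label{sec:non}

We first prove Theorem~\ref{thm:r}(ii), which is short, and then Theorem~\ref{thm:2}(ii). Both strategies use only two probabilities. A pair decided \emph{by default} becomes an edge with probability $p$. A pair that is \emph{requested} becomes an edge with probability $1-p$, and otherwise the request is \emph{refused}. We write $d=np$.

In both constructions, $G$ has four \emph{roots} $u,v,x,y$ that span exactly the edges $uv$ and $xy$. We let $G'$ be the graph obtained by replacing these edges with $uy$ and $xv$. By Lemma~\ref{lem:asym}, it is enough to show that with high probability every vertex has isomorphic neighbourhoods in $G$ and $G'$.

\subsection{$r$-neighbourhoods}

\begin{proof}[Proof of Theorem~\ref{thm:r}(ii)]
We may take $p=n^{-1+1/(2r)}/\log n$. Put $b=\lceil2d\rceil$. Request $uv$ and $xy$, and decide the other pairs of roots by default. Now grow a tree of depth $r$ from each root. To expand a vertex, set aside $b$ pairs joining it to vertices not yet reached, and decide its other undecided pairs by default. If this gives $j\le b$ new neighbours, request $b-j$ of the pairs set aside and decide the rest by default. When the trees are finished, decide all remaining pairs by default.

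We expand $O(d^{r-1})$ vertices and reach $O(d^r)$. So the probability that some expansion finds an edge to a vertex already reached is $O(d^{2r-1}p)=o(1)$. The probability that some pair set aside takes its less likely value is $O(d^rp)=o(1)$. By Lemma~\ref{lem:chernoff}, with high probability we always have $j\le b$. Thus with high probability $G-\{uv,xy\}$ contains four disjoint complete $b$-ary trees of depth $r$, whose non-leaves meet no other edges.

Suppose that $w$ has depth $i<r$ in one of the trees, say that of $v$. Its ball in $G$ consists of its ball in $G-\{uv,xy\}$ together with the vertices of depth at most $r-i-1$ in the tree of $u$. The first part meets the other three trees only at depth at least $r-i+1$. Hence the two parts are disjoint and are joined only by $uv$. The ball in $G'$ has the same description with $x$ in place of $u$, so the balls are isomorphic. Any other vertex is within distance $r$ of at most one root, and then at distance exactly $r$. Its ball is unchanged.
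\end{proof}

\subsection{2-neighbourhoods}

We begin with a deterministic condition under which the exchange is invisible. Let $F$ be obtained from $G$ by deleting the roots. A vertex of $F$ is a \emph{left port} if it is adjacent to $u$ or $x$, and a \emph{right port} if it is adjacent to $v$ or $y$. A \emph{junction} is a vertex of $F$ adjacent to both a left port and a right port. Ports and junctions are called \emph{special}. Our first two conditions are as follows.
\begin{enumerate}[label=(P\arabic*)]
\item The ports are pairwise non-adjacent, and each is adjacent to just one root. They are partitioned into \emph{couples} $\{a,a'\}$, whose members are on the same side and are adjacent to different roots.
\item Every vertex of $F$ with at least two special neighbours is adjacent to both members or neither member of each couple.
\end{enumerate}
A \emph{child} of a port $a$, or of its couple, is a vertex of $F$ whose only special neighbour is $a$. Children are not special. By (P2), every neighbour of $a$ in $F$ is a child of $a$ or a neighbour of $a'$.

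A vertex $w$ \emph{watches} a couple $A$ if $w$ is a junction or a port on the other side from $A$, and $w$ is within distance 2 in $F$ of a member of $A$. By (P2), $w$ is then at the same distance from both members. Moreover, the members of a couple watch the same couples, and if the members of $A$ watch $B$, then the members of $B$ watch $A$. Let $W(A)$ be the set of vertices within distance 2 in $F$ of some watcher of $A$. The last condition is:
\begin{enumerate}[label=(P\arabic*),start=3]
\item For each couple $A=\{a,a'\}$, the children of $a$ can be matched bijectively with the children of $a'$ so that matched vertices have the same neighbours in $W(A)\setminus A$.
\end{enumerate}

\begin{lemma}\label{lem:switch}
If (P1)--(P3) hold, then $N_2^{(G)}(w)\simeq N_2^{(G')}(w)$ for every vertex $w$.
\end{lemma}

\begin{proof}
For a couple $A$, let $\phi_A$ exchange the two members of $A$ and each pair of matched children of $A$. These permutations have disjoint supports. We claim that if $w$ watches $A$, then $\phi_A$ restricts to an automorphism of $N_2^{(F)}(w)$ fixing $w$.

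Both members of $A$ lie in this ball. A child of $a\in A$ is not adjacent to $w$, so it lies in the ball exactly when it has a neighbour adjacent to $w$. That neighbour is either $a$, in which case $a'$ is also adjacent to $w$, or it lies in $W(A)\setminus A$. In both cases the matched child lies in the ball too. So $\phi_A$ preserves the vertex set of the ball. It preserves edges avoiding $A$ by (P3). It preserves edges meeting $A$ because every neighbour of $a$ is a child of $a$ or a common neighbour of $a$ and $a'$. This proves the claim.

There are now four cases, and in the first two we use the symmetry between the roots.
\begin{itemize}
\item Let $w=v$. Its ball in $G$ consists of $u$, $v$, their ports, and the neighbours of the ports of $v$. Map $u$ to $x$, map each port of $u$ to the other member of its couple, and fix the rest. This is an isomorphism by (P1) and (P2).
\item Let $w$ be a port of $v$. Its ball in $G$ consists of its ball in $F$, the ports of $v$, and the roots $v$ and $u$. In $G'$, the root $x$ replaces $u$. Map $u$ to $x$ and apply $\phi_A$ for every left couple $A$ in the ball. No left port or child of a left port is adjacent to $v$ or to a port of $v$, so the claim shows that this is an isomorphism.
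\item Let $w$ be a junction. Its ball consists of its ball in $F$ and all four roots. Exchange $u$ with $x$, and apply $\phi_A$ for every left couple $A$ in the ball. This sends $uv$ and $xy$ to $xv$ and $uy$, and preserves the remaining edges.
\item For any other $w$, the ball has the same vertex set in both graphs and misses $\{u,x\}$ or $\{v,y\}$. So it is unchanged.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(ii)]
We may take $\eps<1/10$ and $p=n^{-2/3-\eps}$. Put
\[
\theta=d^2p=n^{-3\eps},\qquad m=\lceil n^{2/3}\rceil,\qquad J=\lceil2/\eps\rceil.
\]
Implied constants may depend on $\eps$. We describe a strategy in three stages that achieves (P1)--(P3) with high probability. All terms refer to the graph built so far. To \emph{abandon} the construction is to decide all remaining pairs by default. We abandon it if any vertex acquires more than $2d$ unrequested edges. These edges all satisfy $\omega_e<p$, so this has probability $o(1)$.

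\medskip\noindent\emph{Stage 1.}
Hold $m$ non-root vertices in reserve. Among the others, request $uv$ and $xy$ and decide every other pair by default. We abandon the construction unless:
\begin{itemize}
\item the roots span exactly $uv$ and $xy$;
\item there are at most $8d$ ports, pairwise non-adjacent and each adjacent to one root;
\item there are at most $d$ junctions; and
\item each port has at most $2\log^2n$ special vertices within distance 2 in $F$.
\end{itemize}
The first three hold with high probability, since $np^2=o(1)$, $\theta=o(1)$, and the expected number of junctions is $O(nd^2p^2)=O(\theta d)$. For the fourth, expose the edges at the roots, then those at the ports, and then the rest. With high probability, every vertex of $F$ is adjacent to at most $\log n$ ports. Also, each port $a$ has at most $\log n$ neighbours among the $O(d^2)$ vertices of $F$ adjacent to other ports, and at most $\log n$ edges of $F$ join its neighbours to junctions. Indeed, each of these counts is dominated by a binomial variable of mean $o(1)$. Together they give the fourth property.

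\medskip
We now add the reserve vertices, one per \emph{step}, deciding all pairs between the new vertex $c$ and the earlier vertices. Given sets $T\subseteq Y$ of earlier vertices, to \emph{try $(T,Y)$} means the following. Decide the pairs from $c$ to $Y\setminus T$ by default. If none is an edge, then $c$ \emph{passes}, and we request the pairs from $c$ to $T$. All other pairs from $c$ are decided by default.

A new vertex at which no request is made is \emph{plain}. We abandon the construction if a plain vertex arrives with a root, or two special vertices, among its neighbours. There will always be $O(d)$ special vertices, so this has probability $O(mp+md^2p^2)=o(1)$. Let $Y_0$ denote the current set of roots, special vertices and neighbours of special vertices.

\medskip\noindent\emph{Stage 2.}
Let $Z$ be the set of vertices of $F$ with at least two special neighbours at the end of Stage 1. Take the ports $a$ from Stage 1 in turn. Let $T$ consist of $\Gamma(a)\cap Z$ and the root on the side of $a$ that is not adjacent to $a$. Try $(T,Y_0)$ until a vertex passes, and call that vertex $a'$.

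All degrees remain $O(d)$, so $|Y_0|=O(d^2)$ and each try fails with probability $O(\theta)$. There are $O(d^2)$ requests. So with high probability the stage takes at most $9d$ steps and no request is refused. Otherwise we abandon the construction.

Condition (P1) now holds. Each vertex of $Z$ is adjacent to $a'$ exactly when it is adjacent to $a$. A non-port vertex of $F$ outside $Z$ never gains a second special neighbour, because it joins $Y_0$ on gaining the first. Hence (P2) holds, no junction has been created, and each couple has $O(\log^2n)$ watchers.

\medskip\noindent\emph{Stage 3.}
For each couple we keep a partial matching between the children of its two members, initially empty. If every child is matched, the next vertex is added by default. Otherwise choose an unmatched child $z$, say of the port $a$ in the couple $A=\{a,a'\}$, and try
\[
T=\bigl((\Gamma(z)\cap Y)\setminus\{a\}\bigr)\cup\{a'\},\qquad Y=Y_0\cup W(A).
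\]
If the new vertex $c$ passes, we call it a \emph{copy} of $z$ and match it with $z$. A couple $B$ is \emph{disturbed} in this step if either
\begin{enumerate}[label=(D\arabic*)]
\item $c$ is plain, and is adjacent to a member or watcher of $B$, or to both a child of $B$ and a neighbour of a watcher of $B$; or
\item $c$ is a copy of $z$, a request $ch$ is refused, and $z$ or $h$ is a child of $B$.
\end{enumerate}
At the end of the step we discard the matching of each disturbed couple. We abandon the construction if some couple is disturbed more than $J$ times.

Until the construction is abandoned, every vertex added in this stage has no root neighbour and at most one special neighbour. So (P1) and (P2) persist, and the special vertices and watchers do not change.

\begin{claim}\label{cl:twins}
Unless the construction has been abandoned, after each step the matched children of each couple $B$ have the same neighbours in $W(B)\setminus B$.
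\end{claim}

\begin{proof}
Suppose that $B$ is not disturbed when $c$ is added, and let $b,b'$ be children of $B$ that were already matched. We check that no vertex entering $W(B)$ is adjacent to just one of them. If $c$ is plain, this is immediate from (D1). So let $c$ be a copy of the child $z$ of $a\in A$. Every neighbour of $c$ in $Y$ is then $a'$ or a neighbour of $z$.

Suppose that $c$ enters $W(B)$. Then $c$ has a neighbour $h$ that watches $B$ or is adjacent to a watcher of $B$. As $h\in Y_0$, either $h$ is adjacent to $z$, or $h=a'$. In the second case $a$ also watches $B$ or is adjacent to a watcher, by (P2). Either way $z\in W(B)$, so $z$ is adjacent to both or neither of $b,b'$. These two vertices lie in $Y_0$, and no request to them was refused, so the same is true of $c$.

Suppose that an older vertex $h$ enters $W(B)$. Then $h$ is adjacent to $c$, and $c$ is adjacent to a watcher of $B$, which can only be $a'$. So $a$ watches $B$, and the members of $B$ watch $A$. If $h$ were adjacent to $b$ or $b'$, it would lie in $W(A)\subseteq Y$. It would then be $a'$ or a neighbour of $z$, and so would have been in $W(B)$ already.

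It remains to check the new pair $z,c$ when $A$ is not disturbed. These vertices are non-adjacent and have the same neighbours in $Y\setminus A$. Since $a'$ does not watch $A$, the set $W(A)$ gains no vertex other than $c$. This proves the claim.
\end{proof}

\begin{claim}\label{cl:finish}
With high probability, the construction is not abandoned and every child is matched after the last step.
\end{claim}

\begin{proof}
All estimates apply up to the time of abandonment. We first bound the degrees. Partition the vertices into groups: $\{u,x\}$, $\{v,y\}$, the couples, and the classes obtained by putting each copy with the vertex it copies. Between disturbances of a couple, each of its children is copied at most once, and new copies are not copied. So each group has at most $2^{J+1}$ vertices. Apart from $uv$ and $xy$, every request is between groups already joined by an edge. Each vertex has at most $2d$ unrequested edges, so each vertex meets $O(d)$ edges and requests in total.

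It follows that each couple has $O(d)$ children, that $|Y|=O(d^2\log^2n)$, and that only $O(d^2)$ requests can disturb a given couple. In any step, (D1) occurs for a given couple with conditional probability
\[
O\bigl(p\log^2n+(dp)^2\log^2n\bigr)=O(p\log^2n).
\]
Here we used that a child of $B$ is not adjacent to a watcher of $B$, so the second event in (D1) needs two distinct edges. Given any history, the probability that a given couple is disturbed again is therefore
\[
O(mp\log^2n+d^2p)=O(n^{-\eps}\log^2n).
\]
It is disturbed more than $J$ times with probability $o(1/n)$. Thus with high probability the construction is not abandoned.

Stage 3 has $M\ge m/2$ steps. Let $X_i$ be the number of unmatched children after $i$ of them, so that $X_0=O(d^2)=o(M)$. Put
\[
\xi_i=X_i-\max\{X_{i-1}-1,0\}\ge0,
\]
and set $\xi_i=0$ once the construction is abandoned. A failed try contributes 1 to $\xi_i$, and each disturbed couple contributes $O(d)$. There are $O(d)$ couples and $O(d)$ requests in a step. Hence, conditionally on Stages 1 and 2,
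\[
\E\xi_i=O(\theta\log^2n)+O(d)\cdot O(dp\log^2n+dp)=O(\theta\log^2n).
\]

Suppose that the construction is completed and $X_M>0$. If $X_i=0$ for some $i$, take the last such $i$ and put $j=M-i$. The last $j$ of the $\xi$'s then sum to $X_M+j-1\ge j$. If there is no such $i$, all $M$ of them sum to at least $M-X_0\ge M/2$. In either case there is a power of two $2^h\le2M$ such that the last $\min\{2^h,M\}$ of them sum to at least $2^h/4$. By Markov's inequality and a union bound over $h$, this has probability $O(\theta\log^3n)=o(1)$.
\end{proof}

Claims~\ref{cl:twins} and~\ref{cl:finish} show that with high probability the final graph satisfies (P1)--(P3). Lemmas~\ref{lem:switch} and~\ref{lem:asym} complete the proof.
\end{proof}

\section{Properties of set families}\label{sec:families}

It remains to prove the two lemmas of Section~\ref{sec:rec}. We return to the notation introduced there.

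\subsection{Counting tied pairs}

We separate two kinds of placement. If the maps often disagree about where a vertex goes, then many pairs have several images, and lack of room forces ties. If they mostly agree, then a reduced placement must send different vertices to the same place, which gives ties directly.

\begin{proof}[Proof of Lemma~\ref{lem:tied}]
Let $\tau$ be the number of pairs that are tied and affected. Call a covered pair \emph{split} if it has at least two distinct images.

\begin{claim}\label{cl:split}
There are at most $2\tau+2\gamma sm$ split pairs.
\end{claim}

\begin{proof}
We first count the uncovered pairs that occur as images. Let $M_v$ be the set of images under $g_v$ of the vertices that $g_v$ moves. An uncovered image under $g_v$ either lies inside $M_v$ or joins $M_v$ to $S_v$. By (S2) and (S3), there are at most $2\gamma s|M_v|$ of these. So if $N$ pairs are covered, the total number of distinct images is at most $N+2\gamma sm$.

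Suppose that $h$ pairs are split but not tied. The images of an untied pair belong to no other pair, and an unaffected pair is its own image. So the $N-\tau$ covered pairs that are untied or unaffected have at least $N-\tau+h$ distinct images between them. Hence $h\le\tau+2\gamma sm$. Every split pair is affected, so at most $\tau$ split pairs are tied.
\end{proof}

Call an incidence $(v,a)$ \emph{contested} if there are at least $D/4$ incidences $(w,a)$ with $g_w(a)\ne g_v(a)$. Let $m_1$ be the number of contested incidences, whether moved or not.

\medskip\noindent\emph{Case 1: $m_1\ge m/(100L)$.}
Let $(v,a)$ be contested, and suppose that $g_w(a)\ne g_v(a)$. For $b\in S_v\cap S_w$, the pair $ab$ is split unless $b=a$ or $g_w(b)=g_v(a)$. By (S1), this gives at least
\[
\frac D4\left(\frac{sQ}2-2\right)\ge\frac{Ls}9
\]
choices of $(w,b)$ for which $ab$ is split. By (S4), at most $s$ of them have $\mu(ab)>2L$. So at least $(L/9-1)s/(2L)\ge s/20$ vertices $b\in S_v$ give a split pair $ab$ with $\mu(ab)\le2L$. Each such pair arises from at most $4L$ incidences. Claim~\ref{cl:split} now gives
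\[
2\tau+2\gamma sm\ge\frac{sm_1}{80L}\ge\frac{sm}{8000L^2}\ge12\gamma sm,
\]
and so $\tau\ge\gamma sm$.

\medskip\noindent\emph{Case 2: $m_1<m/(100L)$.}
Each vertex $a$ lies in at least $0.99D$ sets, so all its uncontested incidences send it to the same vertex. Denote this vertex by $\pi(a)$, leaving $\pi(a)$ undefined if every incidence of $a$ is contested. Let $Z$ be the set of $a$ for which $\pi(a)$ is defined and different from $a$. Then $m-m_1\le1.01D|Z|$, and hence
\begin{equation}\label{eq:Z}
m\le1.02D|Z|.
\end{equation}

Write $f(a,x)$ for the number of $v$ with $g_v(a)=x$. Let $a\in Z$ and $x=\pi(a)$, so that $f(a,x)\ge0.74D$ and $f(a,a)\le D/4$. The placement is reduced, so composing it with the transposition of $a$ and $x$ cannot increase the number of unmoved incidences. Thus
\[
f(x,x)\ge f(a,x)-f(a,a)\ge0.49D.
\]
It follows that $\pi(x)$ is undefined or equal to $x$. In particular, $x\notin Z$.

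For each $a\in Z$ we choose a vertex $a^*\ne a$. If $a$ is the only member of $Z$ with its value of $\pi$, put $a^*=\pi(a)$. Otherwise, order the members of $Z$ with that value cyclically, and let $a^*$ be the next one. The map $a\mapsto a^*$ is injective, and $\pi(a^*)=\pi(a)$ whenever $\pi(a^*)$ is defined.

Call a pair $ab$ \emph{spoiled} if some $S_v$ contains it and $(v,a)$ or $(v,b)$ is contested. There are at most $2sm_1$ spoiled pairs. Let $a\in Z$ and $b\notin\{a,a^*\}$, and suppose that $ab$ and $a^*b$ are both covered and unspoiled. Both then have the image $\pi(a)\pi(b)$, so $ab$ is tied and affected. A spoiled pair rules out at most four choices of $(a,b)$. By (S2), the number of remaining choices is at least
\[
|Z|(n-2-2\gamma n)-8sm_1\ge0.8n|Z|,
\]
since \eqref{eq:Z} and $sD\le1.01Ln$ give $8sm_1\le0.09n|Z|$. Each unordered pair is counted at most twice, so
\[
\tau\ge0.4n|Z|\ge\frac{0.4nm}{1.02D}\ge\frac{sm}{3L}\ge\gamma sm.\qedhere
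\]
\end{proof}

\subsection{Random families are well spread}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
By \eqref{eq:Q}, we have $s\ge\sqrt n$ and $D\ge n^c$. We show that each property fails with probability $o(1/n)$.

\medskip\noindent\emph{(S1).}
The size of a set and the number of sets containing a vertex are binomial, with means $(1+o(1))s$ and $(1+o(1))D$. By Lemma~\ref{lem:chernoff}, each violates its bound with probability $n^{-\omega(1)}$. Each intersection has distribution $\Bin(n-2,Q^2)$, and is smaller than $sQ/2$ with probability at most $e^{-(1-o(1))nQ^2/8}\le n^{-4}$. A union bound finishes this case.

\medskip\noindent\emph{(S2).}
Fix $x$ and $v$, and condition on which sets contain $x$. We may assume that there are at least $0.99D$ of them. A vertex $b\ne x$ avoids all these sets, except possibly $S_v$, with probability at most $(1-Q)^{0.99D-2}\le\gamma/2$. These events are independent for different $b$, and are independent of membership in $S_v$. So the two counts in (S2) are dominated by $\Bin(n,\gamma/2)$ and $\Bin(n,\gamma Q/2)$. Each exceeds its bound with probability $n^{-\omega(1)}$.

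\medskip\noindent\emph{(S3).}
Let $j=\lceil3\log n/L\rceil$ and fix two disjoint sets of $j$ vertices. For each of at least $t-2j$ indices $v$, the set $S_v$ meets both with probability $(1-(1-Q)^j)^2=(1-o(1))j^2Q^2$. So the graph of uncovered pairs contains $K_{j,j}$ with probability at most
\[
n^{2j}e^{-(1-o(1))Lj^2}=n^{-\omega(1)}.
\]
If it does not, Theorem~\ref{thm:kst} bounds the number of uncovered pairs in a set $M$ of size at most $2s$ by
\[
|M|\bigl((2s)^{1-1/j}+j\bigr)\le3e^{-L/7}s|M|\le\gamma s|M|.
\]
Here we used $(2s)^{-1/j}\le n^{-1/(2j)}\le e^{-L/7}$.

\medskip\noindent\emph{(S4).}
Fix $a$ and $v$, and condition on which sets contain $a$. We may assume that $S_v$ is among them and that there are at most $1.01D$. For $b\ne a$, let $X_b=\mu(ab)$ if $b\in S_v$ and $\mu(ab)>2L$, and let $X_b=0$ otherwise. These variables are independent.

Given $b\in S_v$, the variable $\mu(ab)-1$ is binomial with mean at most $1.02L$. By Lemma~\ref{lem:chernoff}, it is at least $i$ with probability at most $e^{-i/7}$ for every $i\ge2L$. Therefore $\E X_b\le Q/2$. A binomial variable of bounded mean exceeds $\log n-1$ with probability $n^{-\omega(1)}$, so we may replace each $X_b$ by $\min\{X_b,\log n\}$. The sum of the truncated variables has mean at most $s/2$. By Lemma~\ref{lem:chernoff}, it exceeds $s$ with probability at most $e^{-s/(6\log n)}=n^{-\omega(1)}$. A union bound over $a$ and $v$ completes the proof.
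\end{proof}

\end{document}
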